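# A Central Limit Theorem for Networks with Given Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditioning a network on its degree sequence removes degree heterogeneity exactly, but the conditional law has lacked a general distribution theory. We prove a Berry–Esseen theorem for linear edge statistics of a random graph with given degrees and arbitrary edge weights of comparable size. The error is the reciprocal of the standard deviation, multiplied by a polynomial in $\log n$ and in the size of the largest half-graph that the degrees force. This factor is polylogarithmic for every P-stable family of degree sequences, which includes regular sequences of every density and power laws with exponent above two. As a consequence, the conditional maximum likelihood estimator of homophily in the $\beta$-model with covariates is asymptotically normal, needs no bias correction, and gives asymptotically most powerful similar tests. No sparsity of the node parameters is assumed. In the sparse $\beta$-regression model, a polylogarithmic number of edges suffices.

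## 1 Introduction

Two forces shape most observed networks. Some nodes form many more links than others, and similar nodes link more often than dissimilar ones. The first force, degree heterogeneity, is usually a nuisance. The second, homophily, is what one wants to measure. Separating them is hardest in sparse networks, where a typical node has too few links for its own propensity to be estimated. The classical remedy is to compare the observed network only with networks that have the same degrees. This paper provides a limit theory for that comparison.

Consider an undirected network on $n$ nodes with adjacency matrix $A$ and covariates $Z_{ij}\in\mathbb R^p$, in which links form independently with

$$
P(A_{ij}=1)=\frac{\exp(\beta_i+\beta_j+\mu+Z_{ij}^T\gamma)}{1+\exp(\beta_i+\beta_j+\mu+Z_{ij}^T\gamma)}. \tag{1}
$$

Given the degrees, the law of $A$ is free of $\beta$ and $\mu$, and $\sum_{i<j}Z_{ij}A_{ij}$ is sufficient for the homophily parameter $\gamma$. Conditional inference therefore depends on whether linear statistics of a weighted random graph with given degrees are approximately normal.

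Several lines of work bear on this question. Without covariates, (1) is the $\beta$-model of Chatterjee et al. (2011). Graham (2017) and Yan et al. (2019) analysed joint maximum likelihood in dense or nearly dense networks, where it needs a bias correction. Yan et al. (2026) used a penalty that accommodates slowly diverging node parameters. Stein, Feng and Leng (2020), whose paper is our starting point, assumed that $\beta$ is sparse. Their central limit theorem needs link probabilities well above $n^{-1/4}$, or $n^{-1/2}$ when all are of the same order, and they left sparser networks open. The estimators of Graham (2017) and Jochmans (2018) based on four-node comparisons allow sparse networks, but use only a composite likelihood. Bartolucci et al. (2024) studied a Monte Carlo version of the full conditional estimator for directed networks under regularity conditions, and reported gains in efficiency.

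For random graphs with given degrees, existing methods are tied to particular regimes. The central limit theorems of Barbour and Röllin (2019) and Janson (2020) cover nonlinear statistics, but require bounded average degree and moment conditions. The enumeration formulae of Barvinok and Hartigan (2013) and Isaev and McKay (2025) require degrees that are polynomially large and all of the same order. When every degree is one, the problem is a relative of the combinatorial central limit theorem (Bolthausen, 1984), and weights can be handled by combining Barvinok (2017) with Michelen and Sahasrabudhe (2019).

Our main contribution is one Berry–Esseen bound that spans these regimes. It allows isolated nodes, hubs and dense cores in the same graph. It also allows statistics supported on few dyads, or almost determined by the degrees. To our knowledge, no normal approximation of this generality was known even for the uniform distribution.

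The proof starts from the familiar decomposition of the difference of two graphs into alternating loops (Kannan et al., 1999). For two independent samples these loops carry independent signs, but they are far too long to yield a limit theorem. The main new step cuts them into short pieces whose signs remain exactly independent. A second step applies this to two samples with slightly different weights, and shows that the variance changes slowly with the weights.

Section 2 states the main theorem and Section 3 applies it to inference. Section 4 treats the sparse $\beta$-regression model, and Section 5 concludes. All proofs are in the Supplementary Materials.

### 1.1 Notation

A dyad is an unordered pair of distinct nodes, and a graph is identified with its $0/1$ vector indexed by dyads. We take $n\ge3$. Let $\mathcal G(d)$ be the set of simple graphs with degree sequence $d$, and $A[U]$ the subgraph of $A$ induced on $U$. We write $\Phi$ for the standard normal distribution function and $\lambda_{\min}$ for the smallest eigenvalue. Unless stated otherwise, positive constants $C,c$ depend only on the bound $\kappa$ below and may change between lines.

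## 2 The Model Given the Degrees

For a vector $\theta$ indexed by dyads and a graphical sequence $d$, define

$$
\Xi_\theta(d)=\sum_{A\in\mathcal G(d)}e^{\langle\theta,A\rangle},\qquad P_\theta(A)=\frac{e^{\langle\theta,A\rangle}}{\Xi_\theta(d)},\quad A\in\mathcal G(d).
$$

We set $\Xi_\theta=0$ for sequences that are not graphical. The choice $\theta=0$ gives the uniform distribution, and $\theta_{ij}=Z_{ij}^T\gamma$ gives the conditional law in (1).

The degrees enter our bound through one number. A *ladder*, or half-graph, of order $h$ consists of $2h$ distinct nodes $u_1,\dots,u_h,v_1,\dots,v_h$ such that $u_iv_j$ is an edge for $i<j$ and a non-edge for $i>j$. Let $h(d)$ be the least $h\ge2$ such that *some* graph in $\mathcal G(d)$ has no ladder of order $h$.

Half-graphs are the standard examples of unstable degree sequences (Erdős et al., 2021). Stability is measured by

$$
\Gamma_\theta(d)=\max_{\|y\|_1\le2}\Xi_\theta(d+y)/\Xi_\theta(d),
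$$

and a family of sequences is *P-stable* if $\Gamma_0(d)\le n^{O(1)}$. Examples are all regular sequences, sequences with $m$ edges and maximum degree at most a small multiple of $\sqrt m$, and power-law distribution-bounded sequences with exponent above two (Jerrum et al., 1992; Gao and Greenhill, 2021).

**Proposition 1.** *(i) Every graphical $d$ satisfies $h(d)\le C\log^5(n\Gamma_0(d))$.*

*(ii) In model (1), let $|Z_{ij}^T\gamma|\le\kappa$ and $\|\beta\|_\infty+|\mu|\le B$, where $B\ge1$. With probability at least $1-1/n$, the observed degrees satisfy $h(d)\le CB^4\log n$.*

### 2.1 Theory

**Theorem 1.** *There is an absolute constant $\nu$ with the following property. Let $d$ be any graphical sequence, $\|\theta\|_\infty\le\kappa$ and $\|z\|_\infty\le1$. Let $A\sim P_\theta$, $T=\langle z,A\rangle$ and $\sigma^2=\operatorname{Var}T>0$. Then, with $\Lambda=C\,(h(d)\log n)^\nu$,*

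$$
\sup_x\left|P\left(\frac{T-\mathbb ET}{\sigma}\le x\right)-\Phi(x)\right|\le\frac{\Lambda}{\sigma} \tag{2}
$$

*and*

$$
\left|\mathbb E(T-\mathbb ET)^3\right|\le\Lambda(1+\sigma^2). \tag{3}
$$

Thus, in any P-stable family, every such statistic is asymptotically normal once its variance exceeds a fixed power of $\log n$. This covers cut sizes, edge counts within a set of nodes and the modularity of a given partition.

The rate in (2) is optimal up to the factor $\Lambda$. Indeed, by Chebyshev's inequality, an integer-valued $T$ with $\sigma\ge1$ has an atom of mass at least $c/\sigma$. Inequality (3) makes the conditional log-likelihood nearly quadratic, which is the other ingredient needed for inference.

## 3 Asymptotic Normality

We return to (1) with true parameter $\gamma_0$. The covariates are treated as fixed, so $\beta$ may depend on them arbitrarily. Put $\mathbf T=\sum_{i<j}Z_{ij}A_{ij}$. The negative conditional log-likelihood and the conditional information are

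$$
\mathcal L(\gamma)=\log\Xi_{Z\gamma}(d)-\gamma^T\mathbf T,\qquad \mathcal I(\gamma)=\nabla^2\mathcal L(\gamma)=\operatorname{Cov}_\gamma(\mathbf T\mid d).
$$

Let $\hat\gamma$ minimize $\mathcal L$.

**Assumption 1.** The dimension $p$ is fixed, $\|Z_{ij}\|_2\le1$, $\|\gamma_0\|_2\le\kappa$, and $\|\beta\|_\infty+|\mu|\le B_n$ with $B_n\ge1$.

**Assumption 2.** $\lambda_{\min}(\mathcal I(\gamma_0))/(B_n\log n)^{8\nu}\to\infty$ in probability.

Taking $B_n$ of order $\log n$ lets link probabilities approach zero or one at any polynomial rate. Assumption 2 then asks only for polylogarithmic information.

**Theorem 2.** *Under Assumptions 1 and 2, $\hat\gamma$ exists and is unique with probability tending to one, and for $k=1,\dots,p$,*

$$
\mathcal I(\gamma_0)^{1/2}(\hat\gamma-\gamma_0)\xrightarrow{d}\mathcal N(0,I_p),\qquad
\frac{\hat\gamma_k-\gamma_{0,k}}{\sqrt{(\mathcal I(\hat\gamma)^{-1})_{kk}}}\xrightarrow{d}\mathcal N(0,1).
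$$

*Moreover $2\{\mathcal L(\gamma_0)-\mathcal L(\hat\gamma)\}\xrightarrow{d}\chi^2_p$. These limits also hold conditionally on the degrees, whatever $\beta$ and $\mu$ are, along any sequence $d$ for which*

$$
\lambda_{\min}(\mathcal I(\gamma_0))\big/(h(d)\log n)^{2\nu}\to\infty. \tag{4}
$$

Call a test of $\gamma=\gamma_0$ *similar* if its rejection probability equals $\alpha$ for all $\beta$ in some nonempty open set.

**Corollary 1.** *Assume (4), and let $\Delta_n^T\mathcal I(\gamma_0)\Delta_n\to\tau^2$ with $0<\tau<\infty$. The conditional power of any similar test against $\gamma_0+\Delta_n$ is at most $\Phi(\tau-\Phi^{-1}(1-\alpha))+o(1)$. The one-sided test based on $\Delta_n^T\mathcal I(\gamma_0)(\hat\gamma-\gamma_0)$ attains this bound.*

## 4 The Sparse $\beta$-Regression Model

In the model of Stein, Feng and Leng (2020), most nodes have $\beta_i=0$. We need less. Call $i$ a background node if $|\beta_i|\le\kappa$, and write $D_{ijkl}=Z_{ik}+Z_{jl}-Z_{il}-Z_{jk}$.

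**Assumption 3.** At least $n/2$ nodes are background nodes, and $\mu\le0$. The average of $D_{ijkl}D_{ijkl}^T$ over quadruples of distinct background nodes has smallest eigenvalue at least a constant $c_{\min}>0$.

The last condition excludes covariates that node effects would absorb.

**Proposition 2.** *Under Assumptions 1 and 3, if $n^2e^\mu\to\infty$, then $\lambda_{\min}(\mathcal I(\gamma_0))\ge c\,c_{\min}n^2e^\mu$ with probability tending to one.*

For $B_n=O(\log n)$, Theorem 2 therefore holds whenever $n^2e^\mu/(\log n)^{16\nu}\to\infty$. The permitted density falls from $n^{-1/4}$ to $n^{-2}$, up to logarithmic factors, and half of the nodes may be hubs.

## 5 Conclusion

Linear statistics of a graph with given degrees are approximately normal once their variance is polylogarithmic, unless the degrees force a long ladder. This gives likelihood inference for homophily from nearly empty networks to dense ones, without estimating any node parameter.

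The result has limits. Our proof gives $\nu=1200$, so the bound is purely asymptotic. We do not know whether $\Lambda$ can be replaced by a constant, which would also cover sequences that force long ladders. We have not studied computation, although $\Xi_\theta(d)$ reduces to a weighted count of perfect matchings, for which polynomial-time approximation has recently been obtained (OpenAI, 2026; Liu and Meng, 2026).

## References

Amanatidis, G. and Kleer, P. (2020). Rapid mixing of the switch Markov chain for strongly stable degree sequences. *Random Structures Algorithms* 57.

Asner, B. A. (1970). On the total nonnegativity of the Hurwitz matrix. *SIAM J. Appl. Math.* 18.

Barbour, A. D. and Röllin, A. (2019). Central limit theorems in the configuration model. *Ann. Appl. Probab.* 29.

Bartolucci, F., Pigini, C. and Valentini, F. (2024). MCMC conditional maximum likelihood for the two-way fixed-effects logit. *Econometric Reviews* 43.

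Barvinok, A. (2017). Approximating permanents and hafnians. *Discrete Analysis*.

Barvinok, A. and Hartigan, J. A. (2013). The number of graphs and a random graph with a given degree sequence. *Random Structures Algorithms* 42.

Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. *Z. Wahrsch. Verw. Gebiete* 66.

Chatterjee, S., Diaconis, P. and Sly, A. (2011). Random graphs with a given degree sequence. *Ann. Appl. Probab.* 21.

Choe, Y., Oxley, J., Sokal, A. and Wagner, D. (2004). Homogeneous multivariate polynomials with the half-plane property. *Adv. Appl. Math.* 32.

Erdős, P. L., Győri, E., Mezei, T. R., Miklós, I. and Soltész, D. (2021). Half-graphs, other non-stable degree sequences, and the switch Markov chain. *Electron. J. Combin.* 28.

Gao, P. and Greenhill, C. (2021). Mixing time of the switch Markov chain and stable degree sequences. *Discrete Appl. Math.* 291.

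Graham, B. S. (2017). An econometric model of network formation with degree heterogeneity. *Econometrica* 85.

Gurvits, L. (2008). Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials. *Electron. J. Combin.* 15.

Isaev, M. and McKay, B. D. (2025). Asymptotic enumeration of graph factors by cumulant expansion. arXiv:2508.18731.

Janson, S. (2020). Asymptotic normality in random graphs with given vertex degrees. *Random Structures Algorithms* 56.

Jerrum, M., McKay, B. D. and Sinclair, A. (1992). When is a graphical sequence stable? In *Random Graphs*, Vol. 2. Wiley.

Jochmans, K. (2018). Semiparametric analysis of network formation. *J. Bus. Econom. Statist.* 36.

Kannan, R., Tetali, P. and Vempala, S. (1999). Simple Markov-chain algorithms for generating bipartite graphs and tournaments. *Random Structures Algorithms* 14.

Liu, C. and Meng, B. (2026). A simplified proof of the FPRAS for counting perfect matchings. arXiv:2610.26803.

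Michelen, M. and Sahasrabudhe, J. (2019). Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

OpenAI (2026). A fully polynomial randomized approximation scheme for perfect matchings in general graphs. Preprint.

Stein, S., Feng, R. and Leng, C. (2020). A sparse beta regression model for network analysis. arXiv:2010.13604.

Wagner, D. G. (2009). Weighted enumeration of spanning subgraphs with degree constraints. *J. Combin. Theory B* 99.

Yan, T., Jiang, B., Fienberg, S. E. and Leng, C. (2019). Statistical inference in a directed network model with covariates. *J. Amer. Statist. Assoc.* 114.

Yan, Z., Li, J. and Zhang, Y. (2026). Penalized likelihood for dyadic network formation models with degree heterogeneity. arXiv:2605.00771.

# Supplementary Materials

Section A compares small subgraphs with graphs that have independent edges. Section B constructs the decomposition into independent signs. Section C proves Theorem 1, and Section D proves the statistical results. Throughout, $\ell$ is an integer that exceeds both $\log n$ and a large constant depending on $\kappa$.

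## A Comparison with independent edges

### A.1 Perturbing the degrees

For $F\in\mathcal G(d+y)$ and $G\in\mathcal G(d)$, colour $F\setminus G$ red and $G\setminus F$ blue. A *pairing* matches as many red edges with blue edges as possible at each node. It splits the coloured edges into closed alternating trails and $\|y\|_1/2$ open ones, with $|y_v|$ ends at node $v$. Deriving stability from short alternating trails follows Jerrum et al. (1992) and Amanatidis and Kleer (2020).

**Lemma 1.** *If $\|y\|_1=2$, every $F\in\mathcal G(d+y)$ can be turned into a member of $\mathcal G(d)$ by changing at most $Ch(d)^4\log^4n$ dyads.*

*Proof.* Let $G\in\mathcal G(d)$ have no ladder of order $h=h(d)$. The open trail of a pairing alternates between edges and non-edges of $F$, and toggling it gives degrees $d$. Take a shortest trail with these two properties, and let $t$ be its length, which we may assume is large. Number its nodes $x_i$ from $0$ or $1$ so that $x_ix_{i+1}$ is an edge of $F$ exactly when $i$ is odd.

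By minimality, a node occurs at most once in each parity of position, so it lies on at most four dyads of the trail. Call a dyad *free* if it is not on the trail. For every node $v$, among any six positions $j$ of equal parity there is one with $vx_j$ free. With $\min\emptyset=\infty$, put

$$
f(v)=\min\{i\text{ odd}:x_iv\text{ is a free edge}\},\qquad g(v)=\min\{i\text{ even}:x_iv\text{ is a free non-edge}\}.
$$

Suppose $uv$ is a free non-edge and $f(u)=i\le t-15$. Choose an even $j\in[i+5,i+15]$ with $vx_j$ free. If $vx_j$ were an edge, then $x_i,u,v,x_j$ would shorten the trail. Hence $g(v)\le f(u)+15$. Symmetrically, $f(u)\le g(v)+15$ if $uv$ is a free edge and $g(v)\le t-15$. Shortcuts of length one show in the same way that $j<f(x_j)\le j+13$ for even $j\le t-15$, and that $j<g(x_j)\le j+13$ for odd $j\le t-15$.

A *cut* is a positive multiple $k$ of $40$ with $k\le t-40$. The sets $U_k=\{u:k-20<f(u)\le k+20\}$ and $V_k=\{v:k-20<g(v)\le k+20\}$ are nonempty. Say that an ordered pair $(u,v)$ of distinct nodes *violates* $k$ in a graph if either

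- $f(u)\le k<g(v)$ and $uv$ is a non-edge, or
- $g(v)\le k<f(u)$ and $uv$ is an edge.

The number of violations equals a constant plus $\sum_v\deg(v)(\mathbf 1\{g(v)\le k\}-\mathbf 1\{f(v)\le k\})$. It therefore differs by at most two between $F$ and $G$. In $F$, every free violating pair lies in $U_k\times V_k$. So $G$ has at most $|U_k||V_k|+2t+2$ violations.

For some $a,b\ge1$, at least $ct/\log^2n$ cuts have $|U_k|\in[a,2a)$ and $|V_k|\in[b,2b)$. Divide these, in order, into $h$ groups of $J\ge ct/(h\log^2n)$ cuts, leaving one of them unused between consecutive groups. If there are too few cuts for this, the lemma already holds. Draw $u_i$ and $v_i$ independently and uniformly from the unions of the sets $U_k$ and $V_k$ in group $i$.

For $i\ne j$, the pair $(u_i,v_j)$ violates a given unused cut between the two groups with probability at most $(4ab+2t+2)/(J^2ab)\le8t/J^2$. Also $P(u_i=v_j)\le1/J\le t/J^2$ for all $i,j$. If none of these events occurs, we have a ladder of order $h$ in $G$. Hence $J^2\le9h^2t$, which gives the bound. ∎

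**Lemma 2.** *For all $y\in\mathbb Z^n$, $\;\Xi_\theta(d+y)\le(n^4\Gamma_\theta(d))^{\|y\|_1/2}\,\Xi_\theta(d)$.*

*Proof.* Let $y\neq0$. Give a triple consisting of $F$, $G$ and a pairing the weight

$$
e^{\langle\theta,F+G\rangle}\Big/\prod_v\binom{r_v}{j_v}\binom{b_v}{j_v}j_v!,
$$

where $r_v,b_v,j_v$ count the red edges, blue edges and matched pairs at $v$. The total weight is $\Xi_\theta(d+y)\Xi_\theta(d)$.

Exchange the colours on the first open trail, in an order that ignores colours. This map is injective. It produces graphs with degrees $d+y-y'$ and $d+y'$, where $\|y'\|_1=2$ and $\|y-y'\|_1=\|y\|_1-2$, together with a partial pairing that still has $j_v$ pairs at $v$. The numbers $j_v$ are determined by $y$ and the symmetric difference. The weight, given by the same formula, falls by at most a factor $n$ for each end of the trail. Thus

$$
\Xi_\theta(d+y)\Xi_\theta(d)\le n^2\sum_{y'}\Xi_\theta(d+y-y')\Xi_\theta(d+y').
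$$

There are at most $n^2$ terms, and induction on $\|y\|_1$ finishes the proof. ∎

Lemma 1 gives $\log\Gamma_\theta(d)\le Ch(d)^4\log^5n$ for $\|\theta\|_\infty\le\kappa$. By Lemma 2, whenever $\ell\ge Ch(d)^4\log^5n$,

$$
\Xi_\theta(d+y)\le e^{\ell\|y\|_1}\,\Xi_\theta(d)\quad\text{for all }y. \tag{5}
$$

### A.2 Local domination

For a node set $U$ and $b\in\mathbb R^U$, let $Q_{U,b}$ be the law of the graph on $U$ with independent edges of log-odds $\theta_{ij}+b_i+b_j$.

**Lemma 3.** *If (5) holds, then for every $U$ there is $b\in[-2\ell,2\ell]^U$ such that $P_\theta(A[U]=F)\le e^{8\ell|U|}Q_{U,b}(F)$ for all $F$.*

*Proof.* We adapt the capacity method of Gurvits (2008) to the polynomials used by Wagner (2009). A polynomial is *Hurwitz stable* if it does not vanish when all variables have positive real part. We use two standard facts.

- Differentiating a Hurwitz stable polynomial, or setting a variable to zero, gives a Hurwitz stable polynomial or zero (Choe et al., 2004).
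- If $\sum_jg_jx^j$ has positive coefficients and all its zeros have negative real part, then $g_jg_{j+1}\ge g_{j-1}g_{j+2}$. This is the nonnegativity of a $2\times2$ minor of its Hurwitz matrix (Asner, 1970).

Put $\eta=e^{-2\ell}$. Let $g$ be univariate and Hurwitz stable, with nonnegative coefficients and degree below $n$. We claim that, for $0\le k<n$,

$$
\min_{x\in[\eta,1/\eta]}g(x)x^{-k}\le2n\eta^{-2}\Sigma,\qquad \Sigma=\sum_jg_j\eta^{|j-k|}. \tag{6}
$$

By continuity it suffices to prove this for $g(x+\delta)(1+\delta x)^n$ with $\delta>0$, which has at most $2n$ terms. For this polynomial the ratios $\rho_j=g_{j+1}/g_{j-1}$ are nonincreasing, with $\rho_0=\infty$. Let $x$ be the point of $[\eta,1/\eta]$ nearest to $\rho_k^{-1/2}$, and put $t_j=g_jx^{j-k}$. Each of $t_{k-1},t_k,t_{k+1}$ is at most $\eta^{-2}\Sigma$. If $x\le\rho_k^{-1/2}$, then $t_{j+1}\le t_{j-1}$ for $j\ge k$. Otherwise $x=\eta$, and $t_j\le\Sigma$ for $j\ge k$. The terms with $j\le k$ are bounded symmetrically, proving (6).

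Let $f((x_i)_{i\in U})$ be the coefficient of $\prod_{i\notin U}x_i^{d_i}$ in $\prod_{i<j}(1+e^{\theta_{ij}}x_ix_j)$. The product is Hurwitz stable, and hence so is $f$. Let $w(y)$ be the coefficient of $x^y$ in $(1+\eta x)^n(1+\eta/x)^n$. Then $w(y)\ge\eta^{|y|}$ for $|y|\le n$, and

$$
\sum_yw(y)e^{\ell|y|}\le(1+e^{-\ell})^{2n}\le e^2.
$$

Consider the linear map that replaces $x_i^j$ by $w(j-d_i)$. It multiplies by $(1+\eta x_i)^n(x_i+\eta)^n$ and extracts the coefficient of $x_i^{n+d_i}$, so it preserves Hurwitz stability here. Eliminate the variables of $f$ one at a time by these maps, and then choose their values in reverse order using (6). By (5), we obtain $x\in[\eta,1/\eta]^U$ with

$$
f(x)\prod_{i\in U}x_i^{-d_i}\le(2n\eta^{-2})^{|U|}\sum_{y\in\mathbb Z^U}\Xi_\theta(d+y)\prod_{i\in U}w(y_i)\le e^{8\ell|U|}\,\Xi_\theta(d).
$$

Put $b_i=\log x_i$. Edges inside $U$ are unconstrained in $f$, so the graphs with $A[U]=F$ contribute exactly $Q_{U,b}(F)f(x)$ to $f(x)$. Those with degrees $d$ contribute $P_\theta(A[U]=F)\,\Xi_\theta(d)\prod_{i\in U}x_i^{d_i}$. The lemma follows. ∎

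### A.3 Proof of Proposition 1

Suppose edges are independent with log-odds $\theta_{ij}+b_i+b_j$, where $\|b\|_\infty\le B$. Fix a candidate ladder of order $h\ge32B^2$. At least $h/(16B^2)$ indices $i$ share the same value of $(\lfloor b_{u_i}\rfloor,\lfloor b_{v_i}\rfloor)$. Among the corresponding dyads $u_iv_j$, either all are present with probability at least $c$, or all are absent with probability at least $c$. So the candidate is a ladder with probability at most $\exp(-ch^2/B^4)$.

There are at most $n^{2h}$ candidates. Taking $b_i=\beta_i+\mu/2$ proves (ii). For (i), Lemma 2 gives (5) with $\theta=0$ and $\ell\le C\log(n\Gamma_0(d))$. By Lemma 3, a uniform member of $\mathcal G(d)$ has a ladder of order $h$ with probability at most $\exp(18\ell h-ch^2/\ell^4)$. This is below one for $h=C\ell^5$. ∎

## B A decomposition into independent signs

### B.1 Goal and approach

Let $A\sim P_\theta$ and $A'\sim P_{\theta'}$ be independent, with $\|\theta\|_\infty,\|\theta'\|_\infty\le\kappa$. Write $S=A+A'$, and put $m=6\ell$, $w=\ell^5$ and $W=mw$. We assume the following.

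**Condition (D).** For every $U$ with $|U|\le W$ there is $b\in[-2\ell,2\ell]^U$ such that the laws of $A[U]$ and $A'[U]$ are both at most $e^{9\ell|U|}Q_{U,b}$.

**Proposition 3.** *Under (D), on an extended probability space there are a $\sigma$-field $\mathcal F$, signs $\varepsilon_k$, and $\mathcal F$-measurable vectors $S_0$, $f_k$ and $g_{kl}=g_{lk}$ with these properties.*

1. *$A-A'=\sum_k\varepsilon_kf_k$ and $A+A'=S_0+\sum_{k<l}\varepsilon_k\varepsilon_lg_{kl}$. Given $\mathcal F$, each coordinate of $A$ depends on at most two signs.*
2. *Given $\mathcal F$, the signs are independent with means $\tanh\langle(\theta-\theta')/2,f_k\rangle$.*
3. *With probability at least $1-e^{-\ell^7}$, every $k$ satisfies $\|f_k\|_1+\sum_{l\ne k}\|g_{kl}\|_1\le\ell^{104}$.*

We first show that every long alternating loop has many places where an arc can be reversed by one switch. We then cut the loops at such places by a random procedure whose record is unchanged by the reversals.

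### B.2 Switches are plentiful

A *strand* is a sequence of $m$ nodes in which any three consecutive nodes are distinct. Two node-disjoint strands $(x_i)$ and $(y_j)$ are *switchable* if there are interior positions $i\equiv j\pmod2$ such that $S$ takes a common value, $0$ or $2$, on the four dyads $x_iy_{j\pm1}$ and $y_jx_{i\pm1}$.

**Lemma 4.** *With probability at least $1-e^{-2\ell^7}$, every family of $w$ node-disjoint strands contains at least $c\ell^8$ switchable pairs.*

*Proof.* Fix a family, let $U$ be its node set, and take $b$ from (D). Along a strand put $r_i=\lfloor b_{x_i}\rfloor$. There is an interior position $i$ at which $r_{i-1}+r_i$ and $r_i+r_{i+1}$ are both nonnegative or both nonpositive. Otherwise these sums alternate strictly in sign, so $r_1,r_3,r_5,\dots$ is monotone with steps of size at least two. That is impossible in $[-2\ell,2\ell]$.

Choose such a position on each strand. At least $w/(20\ell)$ strands share the parity of $i$, the value $r_i$ and the sign. For two such strands, the four dyads above have log-odds under $Q_{U,b}$ that are all at least $-\kappa$ or all at most $\kappa+2$. Under $Q_{U,b}\otimes Q_{U,b}$, the pair is therefore switchable at these positions with probability at least $c$, independently over pairs. By Chernoff's bound, fewer than $c\ell^8$ pairs are switchable with probability at most $e^{-c\ell^8}$.

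Passing to the true law costs a factor $e^{18\ell W}$, and there are at most $n^W$ families. The product of these two factors is at most $e^{114\ell^7}$. ∎

### B.3 The cutting procedure

At node $v$, the graphs $A\setminus A'$ (red) and $A'\setminus A$ (blue) have the same degree $k_v$. Create $k_v$ labelled copies of $v$, called *passages*. Assign the red edges at $v$ to these passages by a uniform bijection, and independently do the same for the blue edges. Each coloured edge becomes a *link* between two passages. The links form disjoint alternating cycles, called *loops*, each with two parity classes. The resulting configuration $\omega$ has probability proportional to

$$
\exp\{\langle\bar\theta,S\rangle+\langle\xi,A-A'\rangle\}\Big/\prod_v(k_v!)^2,\qquad \bar\theta=\frac{\theta+\theta'}2,\quad \xi=\frac{\theta-\theta'}2.
$$

The procedure below never changes $\omega$. It builds a *record*, which initially consists of the numbers $k_v$ and the passage set and parity classes of each loop. It also maintains a partition of the passages into *pieces*, initially the loops. At the start no passage is *used* and no dyad is *pinned*. Set

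$$
\delta=\ell^{-13},\qquad R=\ell^{41},\qquad K=\ell^{48}.
$$

There are $R$ rounds. In each round, the pieces with more than $\ell^{103}$ passages go through three steps.

**Step 1.** Each such piece $P$ draws $K$ independent uniform pairs $(x,y)\in P^2$ in succession. If $x\ne y$ are both unused, record the set $N$ of their neighbours on the loop, and then mark $x$, $y$ and $N$ as used. Such a draw is a *test* $J$, with *centres* $x,y$, if the centres have the same parity, $N$ consists of four previously unused passages, and one of the following holds.

- (a) The centres belong to the same node. In this case put $E_J=\emptyset$.
- (b) The six passages belong to distinct nodes, and the set $E_J$ of eight dyads between the nodes of $\{x,y\}$ and those of $N$ contains no pinned dyad.

A test of type (a) is always *open*. A test of type (b) is open if $S$ takes a common value, $0$ or $2$, on the four dyads of $E_J$ other than those carrying the links at $x$ and $y$. Since $S=1$ on the latter, openness depends only on the restriction of $S$ to $E_J$. It is not recorded at this step.

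**Step 2.** Let $\pi_J$ be the conditional probability that $J$ is open, given the record after all pieces have completed Step 1. Each piece independently selects one of its $K$ draws uniformly. If that draw is a test $J$, it is *activated* with probability $\pi_J$. Pin $E_J$ for every activated test.

**Step 3.** An activated test is *performed* if $E_J$ is disjoint from the sets of all other tests activated in this round. A performed test that is open is *accepted*, independently, with probability

$$
\exp\Big(-12\kappa-\sum_{e\in E_J}\bar\theta_eS_e\Big)\in[e^{-24\kappa},1]. \tag{7}
$$

Deleting the centres of an accepted test leaves two arcs of its loop. Record the passage set $I_J$ of the arc containing the first element of $N$ in label order, and replace $P$ by $P\cap I_J$ and $P\setminus I_J$.

All draws, selections, activations and acceptances are recorded. Say that $\omega$ *agrees* with a record if it has the recorded initial data, neighbour sets and sets $I_J$. After any step,

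$$
P(\omega,\text{record})=C_{\rm rec}\,\mathbf 1\{\omega\text{ agrees}\}\,e^{\langle\bar\theta,S\rangle+\langle\xi,A-A'\rangle}\prod_{J\text{ performed}}q_J(S|_{E_J}). \tag{8}
$$

Here $C_{\rm rec}$ depends only on the record, and $q_J$ is the probability of the recorded outcome of $J$ in Step 3.

We note three structural facts.

- Different tests have disjoint sets of six passages, and the centres of any other draw with a recorded neighbour set avoid those six. Performed tests have disjoint sets $E_J$.
- A link between different pieces has both ends used. So the neighbours of an unused passage lie in its own piece.
- The centres of two accepted tests do not interlace on a loop, because the later pair lies in one piece.

It follows that each $I_J$ is a union of pieces. Indeed, when $P$ is split, any other piece of its loop lies in an earlier $I_{J'}$ or its complement, an arc that avoids $P$. That arc lies on one side of the new centres.

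### B.4 Proof of Proposition 3, parts 1 and 2

Let $J$ be accepted, and let $u,v\in I_J$ be the neighbours of $x,y$ respectively. Call $xu$ and $yv$ its *cut links*. They have opposite colours, since $x$ and $y$ have the same parity.

The *flip* at $J$ reverses all colours inside $I_J$ and replaces $xu,yv$ by $xv,yu$, keeping the colours at $x$ and at $y$. In case (b), the two vacated dyads receive the value of $S$ that the two newly occupied dyads had. Each passage still has one link of each colour, and each node keeps its number of dyads with $S=2$. The result is therefore a configuration.

The flip preserves agreement with the final record. It reverses an arc with an odd number of passages, so it preserves the parity classes. It changes the endpoints of links only among the six passages of $J$, so it preserves the recorded neighbour sets. It preserves every $I_{J'}$ because centres do not interlace.

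Moreover, $S$ changes only on $E_J$, where $J$ remains open and (7) cancels the change in $e^{\langle\bar\theta,S\rangle}$. Hence the flip changes (8) only through the factor $e^{\langle\xi,A-A'\rangle}$. The same is true of reversing all colours on one loop. Let $\mathcal F$ be generated by the final record and the orbit of $\omega$ under these moves. The conditional law on the orbit is proportional to $e^{\langle\xi,A-A'\rangle}$.

The uncut links are the same throughout the orbit. Each lies within one piece, and every passage has at least one. A move reverses the colours of the uncut links in a loop or in a set $I_J$. These sets are unions of pieces and, by induction on the splits, every piece is a symmetric difference of such sets. The possible colourings of the uncut links are thus indexed by one free sign $\varepsilon_P$ for each final piece $P$.

These signs determine the configuration. Write red as $+1$ and blue as $-1$, and let $\alpha,\alpha'$ be the colours of the cut links at $x$ and at $u$. Up to fixed signs, they equal the signs of the two different pieces containing $x$ and $u$. The cut links are $xu,yv$ if $\alpha=\alpha'$, and $xv,yu$ otherwise. If $1_{xu}$ denotes the unit vector of the underlying dyad, they contribute

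$$
\frac\alpha2(1_{xu}-1_{yv}+1_{xv}-1_{yu})+\frac{\alpha'}2(1_{xu}-1_{yv}-1_{xv}+1_{yu})
$$

to $A-A'$. On the same dyads, $S$ is a constant plus $\pm\frac12\alpha\alpha'(1_{xu}+1_{yv}-1_{xv}-1_{yu})$. Uncut links contribute linearly to $A-A'$ and constantly to $S$.

This proves part 1, with $\|f_P\|_1+\sum_{P'}\|g_{PP'}\|_1\le5|P|$. Since $A-A'$ is linear in the signs, the conditional law factorizes, which is part 2. It remains to show that all final pieces have at most $\ell^{103}$ passages with the required probability.

### B.5 Few dyads are pinned

**Lemma 5.** *In every round and for every dyad $e$, $\;\sum_{J:\,e\in E_J}\pi_J\le1+e^{8\kappa}$.*

*Proof.* Condition on the record after Step 1, and let $J$ be an open test of this round with $e\in E_J$. Exchange the positions of $x$ and $y$ on the loop, and give the four vacated dyads the value of $S$ that the four newly occupied dyads had. This is an involution on the event that $J$ is open. It preserves agreement, since $x$ and $y$ share a piece and a parity class and only the links at $x$ and $y$ move. It preserves the factors $q_{J'}$, since $E_J$ is not pinned. It therefore changes (8) by a factor of at most $e^{8\kappa}$.

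In exactly one of the two configurations, $e$ carries a link at a centre of $J$. That event thus has conditional probability at least $\pi_J/(1+e^{8\kappa})$. These events are disjoint for different tests, because a dyad carries at most one link. ∎

Let $D$ be a set of dyads determined by $\omega$, and let $X_D$ count the activated tests with $E_J\cap D\neq\emptyset$. Given $\omega$ and the past, the activations in one round are independent across pieces. By Lemma 5, those counted by $X_D$ have total probability at most $C|D|/K$. Hence $\mathbb E[e^{X_D}\mid\omega]\le\exp(C\ell^{-7}|D|)$.

Apply Markov's inequality to the at most $n^W$ sets consisting of all dyads within at most $W$ nodes, and to the at most $n^4$ sets underlying an arc of a loop. With probability at least $1-e^{-2\ell^7}$, each such $D$ contains at most

$$
C\ell^{-7}|D|+72\ell^7 \tag{9}
$$

pinned dyads at the end of the procedure. Let $\mathcal E$ be the event that both (9) and the conclusion of Lemma 4 hold. Then $P(\mathcal E^c)\le2e^{-2\ell^7}$.

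### B.6 Proof of Proposition 3, part 3

Two passages of a piece $P$ are *far* if each arc between them contains at least $\delta|P|$ passages of $P$.

**Lemma 6.** *Suppose that $\omega$ satisfies the conclusion of Lemma 4 and that (9) holds so far. If $M=|P|>\ell^{103}$, then at least $\delta M^2$ choices for the next draw in $P$ give an open test with far centres.*

*Proof.* At most $6KR=6\ell^{89}$ passages of $P$ are used, and at most $3\delta M^2$ ordered pairs are not far.

Suppose first that at least $10\delta M^2$ ordered pairs belong to a common node, counting pairs $(x,x)$. By Cauchy–Schwarz, at least half of them also have equal parity. Discard the pairs that are not far, and the at most $36KRM\le\delta M^2$ pairs with a member that is used or adjacent to a used passage. At least $\delta M^2$ tests of type (a) remain.

Now suppose that fewer than $10\delta M^2$ pairs belong to a common node. The unused passages of $P$ form at most $6KR+1$ arcs. Cut these into blocks of $m$ consecutive passages, all starting in the same parity class. Discard the remainders and every block with a link on a pinned dyad. By (9), this discards at most $C\ell^{-6}M+C\ell^{97}$ passages, so at least $M/(2m)$ blocks remain.

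Two independent uniform blocks contain a pair that shares a node or is not far with probability at most $52\delta m^2$. So, with probability at least $1/2$, no two of $w$ independent uniform blocks contain such a pair. These blocks are then node-disjoint strands. Lemma 4 gives $c\ell^8$ switchable pairs, which use disjoint quadruples of dyads. By (9), at most $C\ell^7$ of these quadruples contain a pinned dyad. Hence some two of the blocks contain the far centres of an open test of type (b).

A uniform pair of blocks therefore has this property with probability at least $w^{-2}$. The number of suitable draws is at least $M^2/(4m^2w^2)\ge\delta M^2$. ∎

Let $\mathcal H_r$ be the record before round $r$, and $\mathcal H_r^+$ the record after its Step 1. By Doob's inequality, with probability at least $1-4e^{-2\ell^7}$ we have $P(\mathcal E\mid\mathcal H_r)\ge1/2$ for all $r$.

Suppose this inequality holds in round $r$, and let $|P|>\ell^{103}$. Let $O_j$ be the event that the $j$th draw in $P$ is an open test with far centres. Lemma 6 gives $P(O_j\mid\mathcal H_r)\ge\delta/2$. The activation probability $\pi_j$ of this draw, taken to be zero if it is not a test, is at least $P(O_j\mid\mathcal H_r^+)$. Given $\omega$ and $\mathcal H_r^+$, Lemma 5 shows that an activated test is performed with probability at least $1-C/K$. By (7) and Jensen's inequality, the probability given $\mathcal H_r$ that $P$ splits into parts of size at most $(1-\delta)|P|$ is at least

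$$
\frac cK\sum_{j=1}^K\mathbb E\big[\pi_j\,P(O_j\mid\mathcal H_r^+)\,\big|\,\mathcal H_r\big]\ge\frac cK\sum_{j=1}^KP(O_j\mid\mathcal H_r)^2\ge c\delta^2.
$$

Follow the piece containing a fixed passage. It can shrink by the factor $1-\delta$ at most $2\ell^{14}$ times, whereas $c\delta^2R=c\ell^{15}$. By comparison with a binomial variable, the probability that $P(\mathcal E\mid\mathcal H_r)\ge1/2$ throughout and the piece stays larger than $\ell^{103}$ is at most $e^{-c\ell^{15}}$. A union bound over at most $n^2$ passages completes the proof of Proposition 3. ∎

## C Proof of Theorem 1

Use Sections A and B with $\kappa+2$ in place of $\kappa$. Take $\ell=\lceil Ch(d)^4\log^5n\rceil$, so that (5) holds for all $\|\theta\|_\infty\le\kappa+2$. Put

$$
L=\ell^{104},\qquad r=\ell^{-221},\qquad \epsilon=e^{-\ell^7}.
$$

By Lemma 3, Condition (D) holds when $\theta'=\theta$, for $\ell$ and for every larger integer. Whenever we apply Proposition 3, we write

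$$
a_k=\langle z,f_k\rangle,\qquad X=\langle z,A-A'\rangle=\sum_ka_k\varepsilon_k,\qquad V=\sum_ka_k^2.
$$

Always $V\le n^4$, because $\sum_k|a_k|$ is a possible value of $X$. We call the event in part 3 the good event. It belongs to $\mathcal F$.

### C.1 Nearby weights

**Lemma 7.** *If $\|\theta\|_\infty\le\kappa+1$ and $|s|\le r$, then (D) holds for $\theta'=\theta+sz$.*

*Proof.* Fix a graph $F$ on $U$, where $1\le|U|\le W$, and put $q(s)=P_{\theta+sz}(A[U]=F)$. For two independent samples from $P_{\theta+sz}$, we have $q'(s)=\mathbb E[\mathbf 1\{A[U]=F\}X]$. Apply Proposition 3 to these samples with $\ell^2$ in place of $\ell$. Given $\mathcal F$, the signs are symmetric and the indicator depends on at most $W^2$ of them. Therefore

$$
|q'(s)|\le W^2\ell^{208}q(s)+n^2e^{-\ell^{14}}.
$$

Gronwall's inequality gives $q(s)\le2q(0)+2n^2e^{-\ell^{14}}$. Take $b$ from Lemma 3 at $\theta$. Since $Q_{U,b}(F)\ge e^{-C\ell^{13}}$ for every $F$, we get $q(s)\le e^{9\ell|U|}Q_{U,b}(F)$. ∎

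### C.2 The third moment

Let $\|\theta\|_\infty\le\kappa+1$, and define

$$
M(s)=\mathbb E_\theta e^{s(T-\mathbb ET)},\qquad \psi=\log M,\qquad v=1+\psi''.
$$

We show that $v$ is almost convex and that its averages are bounded by a multiple of $v(0)$.

First apply Proposition 3 to two samples from $P_{\theta+sz}$, where $|s|\le r$. The second and fourth cumulants of $X$ are

$$
2\psi''(s)=\mathbb EV,\qquad 2\psi''''(s)=3\operatorname{Var}V-2\,\mathbb E\sum_ka_k^4\ge-2L^2\,\mathbb EV-2n^8\epsilon.
$$

Hence

$$
v''(s)\ge-2L^2v(s). \tag{10}
$$

Next apply Proposition 3 with $\theta'=\theta+sz$ and $0<|s|\le r$, as Lemma 7 allows. The signs have means $m_k=-\tanh(sa_k/2)$, so

$$
\frac{\psi'(s)-\psi'(0)}s=-\frac{\mathbb EX}s\le\frac{\mathbb EV}2. \tag{11}
$$

Put $G_{kl}=\langle z,g_{kl}\rangle$ and $G_{kk}=0$. Then

$$
2T=\langle z,S_0\rangle+\sum_ka_k\varepsilon_k+\sum_{k<l}G_{kl}\varepsilon_k\varepsilon_l.
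$$

Expand this in the centred signs $\varepsilon_k-m_k$. The linear part has coefficient vector $a+Gm$ and is conditionally orthogonal to the quadratic part. On the good event, $G$ has operator norm at most $L$, $\|m\|_2\le r\|a\|_2$ and $1-m_k^2\ge1/2$. There $\|a+Gm\|_2\ge\|a\|_2/2$, and so $\operatorname{Var}(T\mid\mathcal F)\ge V/32$. Since $A\sim P_\theta$, this gives $\mathbb EV\le32\psi''(0)+n^4\epsilon$. With (11),

$$
\frac1s\int_0^sv(t)\,dt\le16\,v(0)\qquad(0<|s|\le r). \tag{12}
$$

By Taylor's formula, (10) and (12),

$$
v(s)\ge v(0)+v'(0)s-32L^2r^2v(0)\ge v'(0)s\qquad(|s|\le r).
$$

Average this over $[0,r]$ and over $[-r,0]$, and use (12) again. We obtain $|v'(0)|\le32v(0)/r\le\ell^{222}v(0)$, which proves (3).

### C.3 The normal approximation

Now let $\|\theta\|_\infty\le\kappa$. We prove (2) with $\Lambda=\ell^{240}$, so we may assume $\ell^{240}\le\sigma\le n^2\le e^{2\ell}$. Section C.2 applies at every $\theta+sz$ with $|s|\le1$. By Gronwall's inequality,

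$$
\psi''(s)\le3\sigma^2,\qquad|\psi'''(s)|\le3\ell^{222}\sigma^2\qquad(|s|\le\ell^{-222}). \tag{13}
$$

For two samples from $P_{\theta+sz}$, Proposition 3 gives

$$
|M(s+it)/M(s)|^2=\mathbb Ee^{itX}=\mathbb E\prod_k\cos(ta_k). \tag{14}
$$

On the good event and for $|t|\le1/L$, the product is nonincreasing in $|t|$ and at least $e^{-t^2V}$. By Jensen's inequality and (13), the expression in (14) is at least $e^{-6t^2\sigma^2}-2\epsilon$.

Consequently $\chi(\zeta)=\log M(\zeta/\sigma)-\zeta^2/2$ is analytic on $|\zeta|\le\ell^3$, with $\chi(0)=0$. Since $|M(s+it)|\le M(s)$, (13) gives $\operatorname{Re}\chi\le2\ell^6$ there. The Borel–Carathéodory inequality yields $|\chi|\le4\ell^6$ on $|\zeta|\le\ell^3/2$. On the real diameter, (13) gives the much smaller bound $|\chi|\le\tau$, where $\tau=\ell^{231}/\sigma$.

Apply the two-constants theorem in the upper and lower halves of the smaller disc. At $it$ with $|t|\le\ell$, the semicircle has harmonic measure $(4/\pi)\arctan(2|t|/\ell^3)\le3/\ell^2$. Thus

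$$
|\chi(it)|\le\tau\,(4\ell^6/\tau)^{3/\ell^2}\le\tau\sigma^{3/\ell^2}\le2\tau.
$$

Let $\varphi(t)=M(it/\sigma)$. We have shown that $|\varphi(t)-e^{-t^2/2}|\le4\tau e^{-t^2/2}$ for $|t|\le\ell$. For $\ell\le|t|\le\sigma/L$, the monotonicity in (14) gives $|\varphi(t)|^2\le|\varphi(\ell)|^2+2\epsilon\le\sigma^{-2}$. Since the first two moments match, we conclude that

$$
|\varphi(t)-e^{-t^2/2}|\le\min(4\tau,t^2)\qquad(|t|\le\sigma/L).
$$

Esseen's smoothing inequality bounds the left side of (2) by $C(\tau\log\sigma+L/\sigma)\le\ell^{240}/\sigma$. This proves Theorem 1 with $\nu=1200$. ∎

## D Proofs of Sections 3 and 4

### D.1 Proof of Theorem 2

By Proposition 1(ii) and Assumption 2, (4) holds in probability. It therefore suffices to argue conditionally, along a deterministic sequence satisfying (4). Write $\mathcal I=\mathcal I(\gamma_0)$ and $\lambda=\lambda_{\min}(\mathcal I)$. Take $\Lambda$ from Theorem 1 with $\kappa+1$, so that $\Lambda\lambda^{-1/2}\to0$.

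Put $\Psi(v)=\mathcal L(\gamma_0+\mathcal I^{-1/2}v)$ and $Y=\mathcal I^{-1/2}(\mathbf T-\mathbb E\mathbf T)=-\nabla\Psi(0)$. For a unit vector $u$, let $\tilde u=\mathcal I^{-1/2}u$ and $z_{ij}=Z_{ij}^T\tilde u/\|\tilde u\|_2$. At $\gamma_0$, the statistic $\langle z,A\rangle$ has standard deviation $1/\|\tilde u\|_2\ge\lambda^{1/2}$. By (2) and the Cramér–Wold device, $Y\xrightarrow{d}\mathcal N(0,I_p)$. For $\|v\|_2\le\lambda^{1/2}$, (3) gives

$$
|D^3\Psi(v)[u,u,u]|\le\Lambda\lambda^{-1/2}\big(\lambda^{-1}+D^2\Psi(v)[u,u]\big).
$$

Since $D^2\Psi(0)=I_p$, polarization and Gronwall's inequality show that $D^2\Psi\to I_p$ uniformly on bounded sets. On such sets,

$$
\Psi(v)-\Psi(0)=-v^TY+\tfrac12\|v\|_2^2+o(1). \tag{15}
$$

The function $\Psi$ is strictly convex. Its minimizer therefore exists with probability tending to one and equals $Y+o_P(1)$. Finally, $\mathcal I^{-1/2}\mathcal I(\hat\gamma)\mathcal I^{-1/2}\to I_p$ in probability. All three limits follow. ∎

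### D.2 Proof of Corollary 1

Let $\phi$ be a similar test. Then $\sum_de^{\beta^Td}\,e^{\mu\sum_id_i/2}\,\Xi_{Z\gamma_0}(d)\{\mathbb E_{\gamma_0}(\phi\mid d)-\alpha\}$ vanishes on an open set of $\beta$. Every coefficient is therefore zero, so $\phi$ has conditional level $\alpha$ for every $d$. By (15), the conditional log-likelihood ratio is $v_n^TY-\tau^2/2+o(1)$, where $v_n=\mathcal I^{1/2}\Delta_n$. The Neyman–Pearson lemma and Le Cam's third lemma give the bound. It is attained because $\Delta_n^T\mathcal I(\hat\gamma-\gamma_0)=v_n^TY+o_P(1)$. ∎

### D.3 Proof of Proposition 2

Put $\rho=e^\mu$. Partition the background nodes into groups of size $g=\lceil2\rho^{-1/2}\rceil$, leaving out a remainder. A *block* is the set of dyads between two groups. The number $N$ of blocks is of order $n^2\rho$.

Condition on the degrees within each block and on all dyads outside the blocks. This determines $d$ and leaves the blocks independent. A block whose edges are exactly two disjoint dyads $ik,jl$, with $i,j$ in one group, has two possible states with bounded odds. It contributes at least $cD_{ijkl}D_{ijkl}^T$ to the conditional covariance of $\mathbf T$. Sum the matrices $D_{ijkl}D_{ijkl}^T$ over such blocks, and let $H$ be the average of this sum over all partitions. The law of total covariance gives

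$$
\mathcal I(\gamma_0)\succeq c\,\mathbb E[H\mid d].
$$

A block consists of a specified pair of disjoint dyads with probability at least $c\rho^2e^{-C\rho g^2}\ge cg^{-4}$, and it has at least $cg^4$ such pairs. Assumption 3 therefore gives $\mathbb EH\succeq c\,c_{\min}NI_p$. For each partition, every entry of the sum has variance at most $CN$, by independence of the blocks. Averaging over partitions and conditioning on $d$ preserve this bound. Since $N\to\infty$, Chebyshev's inequality completes the proof. ∎
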